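\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Llim}{\mathcal{L}\mbox{-}\lim}

\title{A Short Proof of the Limit Theorem for Markets\\ with Inert Investors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bayraktar, Horst and Sircar showed that the rescaled order flow of many inert
investors, each described by a stationary semi-Markov process, converges to a
stochastic integral with respect to fractional Brownian motion. We give a short
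and self-contained proof. It rests on an elementary variance inequality, obtained
by cutting a stationary path at a single regeneration time. No renewal theorem,
Tauberian theorem or tail estimate for return times is used. The argument needs
neither densities for the sojourn times nor moment conditions on the trading
amplitude, and it allows several heavy-tailed states.
\end{abstract}

\section{Introduction and Motivation}

We give an elementary proof of the functional central limit theorem of Bayraktar,
Horst and Sircar \cite{BHS} for stationary semi-Markov processes. Our aim is to
show that the long memory in their model can be read off from one quantity: the
time for which an investor remains in the state occupied at time zero.

\subsection{Markets with Inert Investors}

In the model of \cite{BHS}, each of many independent agents buys, sells or does
nothing according to a semi-Markov process. The inactive spells have a heavy tail
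of index $\alpha\in(1,2)$, and the logarithmic price follows the accumulated
excess demand. Let the number of agents grow, and then speed up their clocks. The
centered and normalized price converges to $c\int\Psi\,dB^H$, where $\Psi$ is the
typical trade size and $B^H$ is a fractional Brownian motion with
$H=(3-\alpha)/2$. The main difficulty is to show that the variance of one
agent's accumulated demand is regularly varying with index $2H$.

\subsection{Earlier Approaches to the Variance}

For on/off processes, Taqqu, Willinger and Sherman \cite{TWS} found this variance
by Laplace transforms and a Tauberian argument. Heath, Resnick and Samorodnitsky
\cite{HRS} obtained the decay of the covariance from a rate of convergence in the
key renewal theorem. The proof in \cite{BHS} builds on that rate. To apply it, the
authors represent the transition probabilities through Markov renewal functions,
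determine the tails of the passage times between states, and verify bounded
variation and direct Riemann integrability of a convolution kernel.

The work closest to ours is that of Daley, Rolski and Vesilo \cite{DRV}. Using
Markov renewal theory, they found the leading term of the variance of an
integrated finite semi-Markov process with long memory. The leading term in
(\ref{eq:semi}) below is theirs. Covariances of regenerative processes are
treated, again by renewal theory, in \cite{Glynn,LS,LPS}. Limits in which the
number of sources and the time scale grow together are studied in
\cite{MRRS,MS,LPS}.

\subsection{Mathematical Contributions}

Our contribution is Lemma \ref{lem:key} and the proof that it makes possible. For
a bounded, centered, stationary process that starts afresh at a random time $D$,
the lemma shows that the path before $D$ determines the variance of the integral
over $[0,t]$, up to an error of order $(\E[D\wedge t])^2$. In the market model
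this error is negligible, and the main term is an explicit integral of the
sojourn time tails. The lemma replaces all of the renewal analysis described
above. We have not found it in the literature. Its first step, which uses
stationarity to bound a mean of renewal type, is in the spirit of the proof of
Lorden's inequality by Carlsson and Nerman \cite{CN}.

The passage from the variance to fractional Brownian motion is standard and
follows \cite{TWS,BHS}. As in \cite{BHS}, we handle the amplitude $\Psi$ by
integration by parts, an idea which goes back to Lin \cite{Lin}. Since the model
takes $\Psi$ to be independent of the agents, we can then use the continuity of
the It\^o integral in place of the convergence theory of Kurtz and Protter
\cite{KP}.

Section \ref{sec:model} sets out the model and the theorem. Section
\ref{sec:clt} treats the case $\Psi\equiv1$, and Section \ref{sec:int} the general
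case. The textbook results that we use are recalled in the appendix.

\section{The model and the main result}\label{sec:model}

There are $N$ agents. Agent $a$ trades at the rate $\Psi_t x^a_t$, where $x^a$
takes values in a finite set $E\subset\re$ containing the inactive state $0$. The
amplitude $\Psi$ is a continuous semimartingale. As in \cite[Section 2.1]{BHS},
the processes $\Psi,x^1,x^2,\dots$ are independent, and the $x^a$ are copies of
one process $x$.

\subsection{The behavior of a single agent}

Let $(\xi_n,T_n)_{n\ge0}$, with $T_0=0$, be a Markov renewal process on $E$ with
kernel $Q$:
\[
 \Prob\{\xi_{n+1}=j,\ T_{n+1}-T_n\le t\mid \xi_0,\dots,\xi_n,T_0,\dots,T_n\}
 =Q(\xi_n,j,t).
\]
Put $x_t=\xi_n$ for $T_n\le t<T_{n+1}$. We write $p_{kj}=Q(k,j,\infty)$ for the
transition probabilities of the chain $(\xi_n)$, and
$h(k,t)=1-\sum_jQ(k,j,t)$ for the tail of the sojourn time in state $k$.

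\begin{assumption}\label{ass:chain}
The matrix $(p_{kj})$ is irreducible. Its invariant law is denoted by $\pi$.
\end{assumption}

\begin{assumption}\label{ass:tails}
There are $\alpha\in(1,2)$, a slowly varying function $L>0$, and constants
$b_k\in[0,\infty)$, not all zero, such that
\[
 \lim_{t\to\infty}\frac{h(k,t)}{t^{-\alpha}L(t)}=b_k\qquad(k\in E).
\]
\end{assumption}

The mean sojourn times $m_k=\int_0^\infty h(k,t)\,dt$ are then finite, and
$m:=\sum_k\pi_km_k>0$. The stationary law $\Prob^*$ is obtained by giving the
first step the distribution
\begin{equation}\label{eq:first}
 \Prob^*\{\xi_0=k,\ \xi_1=j,\ T_1\in du\}=\frac{\pi_k}{m}\big(p_{kj}-Q(k,j,u)\big)\,du,
\end{equation}
while all later steps follow $Q$. The next lemma is classical (see \cite{BFL});
we include the proof for completeness.\footnote{The formula displayed in
\cite{BHS} for the law of $(\xi_1,T_1)$ given $\xi_0$ is normalized differently
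from (\ref{eq:first}) when sojourn times depend on the next state. This does not
affect our argument. It uses only stationarity, (\ref{eq:residual}), and the fact
that later steps follow $Q$, all of which belong to the setting of \cite{BHS}.}

\begin{lemma}\label{lem:stat}
Under $\Prob^*$ the process $x$ is stationary, and
\begin{equation}\label{eq:residual}
 \Prob^*\{x_0=k,\ T_1>t\}=\frac{\pi_k}{m}\int_t^\infty h(k,s)\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Summing (\ref{eq:first}) over $j$ gives (\ref{eq:residual}). Let $\Prob_\pi$ be the
law under which $\xi_0$ has distribution $\pi$ and every step follows $Q$. For
bounded measurable $\phi$,
\[
 \int Q(k,j,dv)\int_0^v\phi(v-s)\,ds=\int_0^\infty\phi(u)\big(p_{kj}-Q(k,j,u)\big)\,du .
\]
Hence $m\,\E^*F(x)=\E_\pi\int_0^{T_1}F(x_{s+\cdot})\,ds$ for every bounded
measurable path functional $F$. Replacing $F(x)$ by $F(x_{t+\cdot})$ changes the
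right side by
$\E_\pi\int_{T_1}^{T_1+t}F(x_{s+\cdot})\,ds-\E_\pi\int_0^tF(x_{s+\cdot})\,ds$. This
is zero, because $x_{T_1+\cdot}$ and $x$ have the same law under $\Prob_\pi$.
\end{proof}

\subsection{The invariance principle}

From now on the agents are stationary. Fix $T>0$, put $\mu=\E^*x_0$, and define
the centered market imbalance
\[
 X^{\eps,N}_t=\sum_{a=1}^N\int_0^t\Psi_s\big(x^a_{s/\eps}-\mu\big)\,ds\qquad(0\le t\le T).
\]
We write $\Llim$ for convergence in law in $C[0,T]$ with the uniform norm. This
implies convergence in the Skorohod space, which is the notion used in
\cite{BHS}. Integrals with respect to $B^H$ are limits in probability of Riemann
sums; see Section \ref{sec:int}. Let
\begin{equation}\label{eq:c}
 H=\frac{3-\alpha}{2},\qquad
 c=\left(\frac{2\sum_{k\in E}\pi_kb_k(k-\mu)^2}{m(\alpha-1)(2-\alpha)(3-\alpha)}\right)^{1/2}.
\end{equation}

\begin{theorem}\label{thm:main}
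Suppose that Assumptions \ref{ass:chain} and \ref{ass:tails} hold and that $c>0$.
Then
\begin{equation}\label{eq:main}
 \Llim_{\eps\downarrow0}\ \Llim_{N\to\infty}
 \left(\frac{X^{\eps,N}_t}{\eps^{1-H}\sqrt{NL(\eps^{-1})}}\right)_{0\le t\le T}
 =\left(c\int_0^t\Psi_s\,dB^H_s\right)_{0\le t\le T},
\end{equation}
where $B^H$ is a standard fractional Brownian motion independent of $\Psi$. The
same limit is obtained if $\eps\downarrow0$ and $N\to\infty$ simultaneously,
provided that
\begin{equation}\label{eq:fast}
 N\eps^{\alpha-1}L(\eps^{-1})\to\infty .
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} contains the main theorem of \cite{BHS}. There $p_{kj}>0$
for all $k\ne j$, which implies Assumption \ref{ass:chain}. The tail conditions
there imply Assumption \ref{ass:tails} with $b_0=1$ and $b_k=0$ for $k\ne0$, so
that
\[
 c^2=\frac{2\pi_0\,\mu^2}{m(\alpha-1)(2-\alpha)(3-\alpha)} .
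\]
Finally, \cite{BHS} assumes that $\mu\sum_kk\,m_k/\eta_k^2>0$, where the $\eta_k$
are mean return times. This forces $\mu\neq0$, and hence $c>0$. We do not need the
other hypotheses of \cite{BHS}: sojourn time densities, tails of order
$o(t^{-\alpha-1}L(t))$ in the active states, and moment bounds on $\Psi$.
Condition (\ref{eq:fast}) is the fast growth condition of \cite{MRRS}.
\end{remark}

\section{The limit theorem for constant amplitude}\label{sec:clt}

In this section $\Psi\equiv1$. Put
\[
 y_t=x_t-\mu,\qquad S_t=\int_0^ty_s\,ds,\qquad V(t)=\E^*S_t^2,\qquad w(t)=t^{2H}L(t),
\]
and let $S^a$ be the copy of $S$ that belongs to agent $a$. The process on the
left of (\ref{eq:main}) is then
\[
 Z^{\eps,N}_t=\frac{1}{\sqrt{N\,w(1/\eps)}}\sum_{a=1}^NS^a_{t/\eps}.
\]

\begin{theorem}\label{thm:clt}
Under the hypotheses of Theorem \ref{thm:main}, the limit
$Z^\eps=\Llim_{N\to\infty}Z^{\eps,N}$ exists for each $\eps>0$, and
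$\Llim_{\eps\downarrow0}Z^\eps=cB^H$. Moreover, $Z^{\eps,N}$ converges in law to
$cB^H$ as $\eps\downarrow 0$ under (\ref{eq:fast}).
\end{theorem}

We prepare the proof with two lemmas.

\subsection{A variance inequality}

The first lemma does not involve the semi-Markov structure.

\begin{lemma}\label{lem:key}
Let $y$ be a measurable stationary process with $\E y_0=0$ and $|y_t|\le K$, and
put $S_t=\int_0^ty_s\,ds$. Let $D\ge0$ be a finite random time such that
$(y_{D+s})_{s\ge0}$ is independent of $(y_0,D)$. Then, for all $t\ge0$,
\begin{equation}\label{eq:key}
 \left|\,\E S_t^2-2\int_0^t\E[y_0S_{u\wedge D}]\,du\,\right|
 \le4K^2\big(\E[D\wedge t]\big)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Define $r(u)=\E\int_0^uy_{D+s}\,ds$ for $u\ge0$, and $r(u)=0$ for $u<0$. Cut the
path at $D$:
\[
 S_u=S_{u\wedge D}+\int_0^{(u-D)^+}y_{D+s}\,ds .
\]
By independence, for $U=1$ and for $U=y_0$,
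\begin{equation}\label{eq:cut}
 \E[US_u]=\E[US_{u\wedge D}]+\E[U\,r(u-D)] .
\end{equation}

Take $U=1$ first. Since $\E S_u=0$, we obtain
$r(u)=\E[r(u)-r(u-D)]-\E S_{u\wedge D}$. Both $|r(u)-r(u-D)|$ and
$|S_{u\wedge D}|$ are at most $K(D\wedge u)$. Therefore
\begin{equation}\label{eq:r}
 |r(u)|\le2K\,\E[D\wedge t]\qquad(0\le u\le t).
\end{equation}

Now take $U=y_0$. By stationarity,
$\E S_t^2=2\int_0^t\int_0^u\E[y_0y_v]\,dv\,du=2\int_0^t\E[y_0S_u]\,du$. So
(\ref{eq:cut}) shows that the difference in (\ref{eq:key}) equals
\[
 2\,\E\left[y_0\int_0^{(t-D)^+}r(u)\,du\right]
 =-2\,\E\left[y_0\int_{(t-D)^+}^{t}r(u)\,du\right].
\]
The two sides agree because $\E y_0=0$ and $\int_0^tr(u)\,du$ is not random. The
last integral runs over an interval of length $D\wedge t$, so (\ref{eq:r}) gives
(\ref{eq:key}).
\end{proof}

\subsection{The growth of the variance}

We apply the inequality at the first transition into a fixed state. The choice
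of state is immaterial, and we take $0$.

\begin{lemma}\label{lem:var}
As $t\to\infty$, we have $V(t)\sim c^2t^{2H}L(t)$.
\end{lemma}

\begin{proof}
Let $K=\max_{k\in E}|k-\mu|$, $J=\min\{n\ge1:\xi_n=0\}$ and $D=T_J$. The chain is
finite and irreducible, so $\E^*J<\infty$ and
\[
 \kappa:=\E^*[D-T_1]=\sum_{n\ge1}\E^*\big[\ind_{\{J>n\}}\,m_{\xi_n}\big]
 \le \E^*J\cdot\max_km_k<\infty .
\]
By the Markov property at step $J$, the path $y_{D+\cdot}$ is independent of
$(y_0,D)$. Since $y$ is constant on $[0,T_1)$,
\[
 |S_{u\wedge D}-y_0\,(T_1\wedge u)|\le K(D-T_1).
\]
Also $\E^*[D\wedge t]\le\E^*[T_1\wedge t]+\kappa$. Lemma \ref{lem:key} therefore
yields
\begin{equation}\label{eq:semi}
 \left|\,V(t)-2\int_0^t\E^*\big[y_0^2\,(T_1\wedge u)\big]\,du\,\right|
 \le4K^2\big(\E^*[T_1\wedge t]+\kappa\big)^2+2K^2\kappa\,t .
\end{equation}
By (\ref{eq:residual}) and two applications of Theorem \ref{thm:rv}(i),
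\[
 \E^*\big[(T_1\wedge u)\ind_{\{x_0=k\}}\big]
 =\frac{\pi_k}{m}\int_0^u\!\!\int_v^\infty h(k,s)\,ds\,dv
 =\frac{\pi_kb_k+o(1)}{m(\alpha-1)(2-\alpha)}\,u^{2-\alpha}L(u).
\]
Multiply by $2(k-\mu)^2$, sum over $k$, and integrate once more. This shows that
the term subtracted from $V(t)$ in (\ref{eq:semi}) is asymptotic to
$c^2t^{3-\alpha}L(t)$. The right side of (\ref{eq:semi}) is
$O(t^{4-2\alpha}L(t)^2+t)$, which is $o(t^{3-\alpha}L(t))$ because $1<\alpha<2$.
\end{proof}

\subsection{Proof of the limit theorem for constant amplitude}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
Put $v_\eps(u)=V(u/\eps)/w(1/\eps)$. For every $N$, the process $Z^{\eps,N}$ is
continuous and centered, starts at zero, and satisfies
\begin{equation}\label{eq:incr}
 \E^*\big(Z^{\eps,N}_t-Z^{\eps,N}_s\big)^2=v_\eps(|t-s|).
\end{equation}
Its covariance is thus $\frac12\{v_\eps(t)+v_\eps(s)-v_\eps(|t-s|)\}$.

Fix $\eps$. Since $V(t)\le K^2t^2$, Theorem \ref{thm:tight} shows that
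$(Z^{\eps,N})_{N\ge1}$ is tight. By the multivariate central limit theorem, it
converges in law to a continuous centered Gaussian process $Z^\eps$ with the same
covariance. In particular, $Z^\eps$ satisfies (\ref{eq:incr}).

Now let $\eps\downarrow0$. Lemma \ref{lem:var} gives $v_\eps(u)\to c^2u^{2H}$, so
the covariance of $Z^\eps$ converges to that of $cB^H$. As the processes are
Gaussian, the finite dimensional distributions converge. For tightness, fix
$\beta\in(1,2H)$. The function $f(t)=t^{-\beta}V(t)$ is bounded on bounded subsets
of $(0,\infty)$ and is regularly varying with index $2H-\beta>0$. By Theorem
\ref{thm:rv}(ii) there is a constant $C$ such that, for all small $\eps$,
\begin{equation}\label{eq:holder}
 v_\eps(u)=u^\beta\,\frac{f(u/\eps)}{f(1/\eps)}\,v_\eps(1)\le Cu^\beta\qquad(0<u\le T).
\end{equation}
Theorem \ref{thm:tight} applies again, and $\Llim_{\eps\downarrow0}Z^\eps=cB^H$.

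Finally, the covariance of $Z^{\eps,N}$ and the bound (\ref{eq:holder}) do not
depend on $N$. Each of the $N$ independent summands of $Z^{\eps,N}$ is bounded by
$KT\,(N\eps^{\alpha-1}L(\eps^{-1}))^{-1/2}$, which tends to zero under
(\ref{eq:fast}). The Lindeberg central limit theorem and Theorem \ref{thm:tight}
give the simultaneous limit.
\end{proof}

\section{Integrating the amplitude}\label{sec:int}

As in \cite{BHS}, we define $\int_0^t\Psi\,dZ$ as the limit in probability of the
sums $\sum_i\Psi_{t_i}(Z_{t_{i+1}}-Z_{t_i})$ along partitions of $[0,t]$ whose mesh
tends to zero.

\begin{theorem}\label{thm:int}
Let $\Psi$ be a continuous semimartingale. Let $Z,Z^1,Z^2,\dots$ be continuous
processes starting at zero, each independent of $\Psi$, with
$\Llim_{n\to\infty}Z^n=Z$. Then $\int\Psi\,dZ^n$ and $\int\Psi\,dZ$ exist and have
continuous versions, and
\[
 \Llim_{n\to\infty}\int\Psi\,dZ^n=\int\Psi\,dZ .
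\]
\end{theorem}

\begin{proof}
The assertions depend only on the laws of the pairs $(\Psi,Z^n)$ and $(\Psi,Z)$,
which are product measures. By Skorohod's representation theorem, we may realize
$Z^n$ and $Z$ on a space $(\Omega',\mathcal F',\Prob')$ on which $Z^n\to Z$
uniformly, almost surely. Take the product of this space with the filtered space
that carries $\Psi$, and use the filtration $(\mathcal F_t\otimes\mathcal F')$,
augmented as usual. By Fubini's theorem, martingales on the first factor remain
martingales, so $\Psi$ is still a continuous semimartingale. The entire paths of
$Z^n$ and $Z$ are now measurable at time zero.

Summation by parts gives
\[
 \sum_i\Psi_{t_i}(Z_{t_{i+1}}-Z_{t_i})
 =\Psi_tZ_t-\sum_iZ_{t_{i+1}}(\Psi_{t_{i+1}}-\Psi_{t_i}).
\]
The last sum is the It\^o integral of the adapted, left-continuous step process
$\sum_iZ_{t_{i+1}}\ind_{(t_i,t_{i+1}]}$, which tends to $Z$ uniformly on $[0,t]$.
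By Theorem \ref{thm:ito}, the integral $\int_0^t\Psi\,dZ$ exists and
\[
 \int_0^t\Psi\,dZ=\Psi_tZ_t-\int_0^tZ\,d\Psi .
\]
The right side is continuous in $t$, and the same formula holds for each $Z^n$.
Since $Z^n\to Z$ uniformly, Theorem \ref{thm:ito} also shows that
$\Psi Z^n-\int Z^n\,d\Psi$ converges to $\Psi Z-\int Z\,d\Psi$, uniformly on
$[0,T]$ in probability.
\end{proof}

The main result follows at once.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The paths of $Z^{\eps,N}$ are Lipschitz and those of $\Psi$ are continuous. The
Riemann sums therefore converge pathwise, and
\[
 \frac{X^{\eps,N}_t}{\eps^{1-H}\sqrt{NL(\eps^{-1})}}=\int_0^t\Psi\,dZ^{\eps,N}.
\]
The process $Z^{\eps,N}$ is independent of $\Psi$, and we choose $Z^\eps$ and $B^H$
independent of $\Psi$ as well. By Theorems \ref{thm:clt} and \ref{thm:int}, the
integral converges in law to $\int\Psi\,dZ^\eps$ as $N\to\infty$. By the same two
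theorems, $\int\Psi\,dZ^\eps$ converges in law to $c\int\Psi\,dB^H$ as
$\eps\downarrow0$, and so does $\int\Psi\,dZ^{\eps,N}$ under (\ref{eq:fast}).
\end{proof}

\section{Conclusion and Discussion}

We have derived the limit theorem for inert investors from the inequality
(\ref{eq:key}). Its proof uses the zero mean of the process twice, and each use
contributes a factor $\E[D\wedge t]$. The error thus has order $t^{4-2\alpha}$
against a main term of order $t^{3-\alpha}$, up to slowly varying factors. For
this reason we never need the rate at which an agent approaches equilibrium.

Two auxiliary results of \cite{BHS} are bypassed and not reproved. One is the
pointwise decay rate of the covariance of $x$. The other is an approximation
theorem for integrals in which the integrand may depend on the integrator. The
main theorem needs neither, though they could matter for models in which the
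trade size reacts to the order flow. The degenerate case $c=0$ lies outside both
that theorem and ours. An example in \cite{BHS} shows that it can lead to
ordinary Brownian motion under a different scaling.

\appendix
\section{Standard results}

Besides the classical central limit theorems and Skorohod's representation
theorem, we have used the following facts.

\begin{theorem}[{\cite[Propositions 1.5.8 and 1.5.10, Theorem 1.5.2]{BGT}}]\label{thm:rv}
Let $f\ge0$ be measurable and bounded on bounded subsets of $(0,\infty)$. Suppose
that $f(t)/(t^\rho L(t))\to b\in[0,\infty)$ as $t\to\infty$, where $L$ is slowly
varying.
\begin{enumerate}
\item[(i)] If $\rho>-1$, then
$\int_0^tf(s)\,ds=\big(\frac{b}{\rho+1}+o(1)\big)t^{\rho+1}L(t)$. If $\rho<-1$, then
$\int_t^\infty f(s)\,ds=\big(\frac{b}{|\rho+1|}+o(1)\big)t^{\rho+1}L(t)$.
\item[(ii)] If $\rho>0$ and $b>0$, then $f(ut)/f(t)\to u^\rho$ as $t\to\infty$,
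uniformly in $u\in(0,T]$.
\end{enumerate}
\end{theorem}

Part (i) is usually stated for $b>0$. The case $b=0$ follows by comparison.

\begin{theorem}[{\cite[Theorem 12.3]{Bill}}]\label{thm:tight}
A family of continuous processes starting at zero is tight in $C[0,T]$ if there
are $C<\infty$ and $\beta>1$ such that every member $Z$ satisfies
$\E(Z_t-Z_s)^2\le C|t-s|^\beta$ for all $s,t\in[0,T]$.
\end{theorem}

\begin{theorem}[{\cite[Section II.4]{Protter}}]\label{thm:ito}
Let $\Psi$ be a semimartingale, and let $\phi^n$ be adapted processes whose paths
are left-continuous with right limits. If $\sup_{t\le T}|\phi^n_t|\to0$ in
probability, then $\sup_{t\le T}|\int_0^t\phi^n\,d\Psi|\to0$ in probability.
\end{theorem}

\end{document}
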